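\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\La}{\Lambda}
\newcommand{\lb}{\langle\lambda\rangle}
\newcommand{\p}{\mathbf p}
\newcommand{\y}{\mathbf y}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ip}[thm]{Inverse Problem}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{center}
{\large\bf Isospectral differential operators with singular coefficients\\
on curves in the complex plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} A differential equation with a complex-valued leading coefficient or weight is equivalent to an equation on a curve in the complex plane. We solve the uniqueness problem for such equations of any order, with singular coefficients, when the tangent of the curve stays in a fixed sector. Two equations have the same Weyl matrix if and only if their coefficients are boundary values of the same meromorphic functions between the two curves, with finitely many poles and trivial monodromy. No analyticity or convexity is assumed. For generic coefficients, the Weyl matrix therefore determines both the curve and the equation. For the Sturm--Liouville equation with a potential from $W_2^{-1}$, our sector is the largest possible.

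\medskip
{\bf Keywords:} inverse spectral problems; complex weight; singular potential; higher-order operators; trivial monodromy; method of spectral mappings.

\medskip
{\bf AMS Mathematics Subject Classification (2020):} 34A55 34B20 34L40 34M35

\section{Introduction}

We study the recovery of non-self-adjoint differential operators whose leading coefficients are complex-valued. The model case is the equation
\begin{equation}\label{gen}
-(ay')'+qy=\la ry,\qquad x\in(0,1).
\end{equation}
If $a,r>0$ and $q$ is real, the Weyl function determines \eqref{gen} up to a Liouville transformation, even for distributional potentials \cite{EGNT}. For $a=r=1$ and complex $q\in W_2^{-1}$, Bondarenko \cite{B1} solved the inverse problem by Yurko's method of spectral mappings, and proposed extending the method to further non-self-adjoint classes. Uniqueness theorems for higher orders are given in \cite{Y1,B2}.

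In all these results the argument of $r/a$ is constant. Suppose instead that $a,r\in W_2^1(0,1)$ and $q\in L_1(0,1)$ are complex-valued, $ar\ne0$, and $r/a\notin(-\infty,0]$. Put
\begin{equation}\label{liou}
\xi=\int_0^x\sqrt{r/a}\,dx,\quad k^2=a\sqrt{r/a},\quad
\kappa=\frac1k\frac{dk}{d\xi},\quad
\sigma=\kappa+\int_0^\xi\Bigl(\kappa^2+\frac qr\Bigr)d\xi .
\end{equation}
Then $w=ky$ satisfies the equation
\begin{equation}\label{sl}
-w''+\sigma'w=\la w,\qquad \xi\in\Gamma,\quad \sigma\in L_2(\Gamma),
\end{equation}
on a curve $\Gamma\subset\mathbb C$. Here and below, primes on a curve denote $d/d\xi$. Two difficulties appear. First, the classical asymptotics of solutions are lost in a whole sector of the $\la$-plane. Second, uniqueness fails: if $\sigma$ is analytic, the curve can be moved without changing the spectral data. The basic question is whether this is the only source of non-uniqueness.

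Answers are known in special classes. Yurko \cite{Y2} treated piecewise constant complex weights. Golubkov \cite{G1,G2,G3} treated piecewise entire potentials on curves of arbitrary shape, also with discontinuity conditions. The work closest to ours is due to Ishkin \cite{I1,I2}. For second-order equations with integrable potentials on \emph{convex} curves, he showed that trivial monodromy, or localization of the spectrum along a ray, is equivalent to meromorphic continuation of the potential. We know of no answer for general potentials on non-convex curves, or for higher orders.

Let $n\ge2$. Put $\theta_2=\pi/2$ and $\theta_n=\pi/(2n)$ for $n\ge3$. A rectifiable curve $\Gamma$ from $0$ to a point $b\ne0$ is called \emph{admissible} if $|\arg d\xi|\le\theta$ a.e.\ for some $\theta<\theta_n$. For $n=2$ these are all the Lipschitz graphs. Let
$$
U=\diag(u_1,\dots,u_n),\qquad u_k\in L_2(\Gamma),\qquad u_1+\dots+u_n=0.
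$$
Define the quasi-derivatives $y^{[0]}=y$, $y^{[k]}=(y^{[k-1]})'-u_ky^{[k-1]}$. We consider the equation $y^{[n]}=\la y$, that is, the system
\begin{equation}\label{sys}
Y'=(\La(\la)+U)Y,\qquad \xi\in\Gamma.
\end{equation}
The matrix $\La(\la)$ has ones just above the diagonal, $\la$ in position $(n,1)$, and zeros elsewhere. The factorized form is no restriction. By Lemma~\ref{lem:fact}, it covers \eqref{sl}, all equations $y^{(n)}+\sum_{k\le n-2}p_ky^{(k)}=\la y$ with integrable coefficients, and the equations with distribution coefficients of \cite{MS}.

As in \cite{Y1}, the Weyl solutions $\Phi_k$ are defined by
$$
\Phi_k^{[j-1]}(0)=\de_{jk}\quad(1\le j\le k),\qquad
\Phi_k^{[j-1]}(b)=0\quad(1\le j\le n-k).
$$
The \emph{Weyl matrix} is $M(\la)=[\Phi_k^{[j-1]}(0,\la)]_{j,k=1}^n$.

\begin{ip}\label{ip}
Given $M(\la)$, find $\Gamma$ and $U$.
\end{ip}

Our main result, Theorem~\ref{thm:main}, describes exactly when two pairs $(\Gamma,U)$ have the same Weyl matrix. This happens if and only if one is obtained from the other by moving the curve through regions where the coefficients are meromorphic and the solutions are single-valued. In particular, equality of the spectral data \emph{forces} analyticity wherever the curves differ. Inverse Problem~\ref{ip} thus has a unique solution for generic coefficients (Corollary~\ref{cor:gen}). For equations \eqref{sl} and \eqref{gen}, the conditions on the poles are explicit (Theorem~\ref{thm:sl} and Corollary~\ref{cor:three}).

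The idea of the proof is to cut across the region between the two curves. Although no equation is given on the cut, its would-be transfer matrix is known. The Phragm\'en--Lindel\"of principle gives the asymptotics of this matrix in precisely those sectors where the curves give none. This allows us to write a main equation which depends holomorphically on a point between the curves. We borrow triangular factorization from Beals and Coifman \cite{BC}, and the replacement of jumps by a $\bar\partial$-equation from McLaughlin and Miller \cite{MM}. Obtaining meromorphic coefficients from a holomorphic Fredholm family is familiar from Segal and Wilson \cite{SW}. We do not characterize the set of Weyl matrices, and we do not claim that $\theta_n$ is optimal for $n\ge3$.

Section~2 contains asymptotic formulas. In Section~3, we prove uniqueness on the common part of the two curves. Section~4 is devoted to the main equation. The necessary and sufficient conditions are stated and proved in Section~5. The Appendix collects facts about boundary values.

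\section{Preliminaries}

We use the following {\bf notations}.
\begin{itemize}
\item $\de=1/(2n)$, $\lb=1+|\la|$, $\nu=e^{i\theta_n}$. The symbols $C,c$ denote positive constants, and $R$ is a sufficiently large radius.
\item An admissible curve is parametrized as $\xi(x)=x+\nu f(x)$, $0\le x\le T$, with $f$ real and Lipschitz. By $Y(x,\la)$ we denote the value at $\xi(x)$ of the solution of \eqref{sys} with $Y(0,\la)=I$.
\item $\mu_1,\dots,\mu_n$ are the $n$-th roots of $\la$, $\mu=\diag(\mu_k)$, and $G=[\mu_k^{j-1}]_{j,k=1}^n$. Thus $\La G=G\mu$.
\item $d=\diag(\lb^{(k-1)/n})$. For matrices $\|X\|_\la=\|d^{-1}Xd\|$, and for rows $|\p|_\la=\|\p d\|$. If $|\la|\ge1$, then $\|X\|_\la$ is comparable to $\|G^{-1}XG\|$.
\item $X\approx I$ means that $\|X-I\|_\la\le C|\la|^{-\de}$ for $|\la|\ge R$, uniformly in all parameters.
\item $E(\eta)=\exp(\eta\La(\la))$ and $X^\eta=E(\eta)XE(\eta)^{-1}$.
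\item A function has \emph{normal growth} if it is $O(\exp(C|\la|^{1/n}))$.
\end{itemize}

The matrix $Y$ is entire in $\la$ and has normal growth, $\det Y=1$, and $Y(x,0)$ is upper triangular.

We use the Phragm\'en--Lindel\"of principle in the following form. A holomorphic function of normal growth in a sector of opening less than $2\pi$, with the disc $|\la|<R$ removed, is bounded by its supremum on the boundary. Hence an entire function of normal growth which is $O(|\la|^s)$ in some sector is a polynomial of degree at most $s$.

Let $\mathcal R$ be the positive semi-axis if $n=2$, and the union of the two imaginary semi-axes if $n\ge3$. For $\omega>0$, let $S$ be the set of $\la$ at angular distance at most $2\omega$ from $\mathcal R$, and $S'$ the set at angular distance at least $\omega$. The equality $\re(\mu_je^{i\phi})=\re(\mu_ke^{i\phi})$ with $j\ne k$ implies that $\la e^{in\phi}$ is real, and negative if $n=2$. So we can fix a small $\omega$ such that, for $j\ne k$,
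\begin{align}
|\re((\mu_j-\mu_k)e^{i\phi})|&\ge c|\la|^{1/n},&&\la\in S,\ |\phi|\le\theta,\label{good}\\
|\re((\mu_j-\mu_k)\nu)|&\ge c|\la|^{1/n},&&\la\in S'.\label{cross}
\end{align}

We say that $\eta$ lies \emph{between} $\eta_1$ and $\eta_2$, for a given $\la$, if each number $\re((\mu_j-\mu_k)\eta)$ lies between its values at $\eta_1$ and $\eta_2$. The entries of $G^{-1}(X^\eta-I)G$ depend on $\eta$ only through the factors $e^{(\mu_j-\mu_k)\eta}$. Therefore, for $|\la|\ge1$,
\begin{equation}\label{between}
\|X^\eta-I\|_\la\le C\max_{i=1,2}\|X^{\eta_i}-I\|_\la
\quad\text{if $\eta$ lies between $\eta_1$ and $\eta_2$}.
\end{equation}

\begin{lem}\label{lem:birk}
There is a matrix $\Theta_0(\la)$, holomorphic for $\la\in S$, $|\la|\ge R$, such that
\begin{equation}\label{birk}
Y(x,\la)\Theta_0(\la)E(\xi(x))^{-1}\approx I,\qquad \la\in S,\quad x\in[0,T].
\end{equation}
\end{lem}

\begin{proof}
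In a sector of $S$, number the roots so that $\re\mu_1<\dots<\re\mu_n$. The matrix $Q=G^{-1}UG$ has the entries $\frac1n\sum_lu_l(\mu_k/\mu_j)^{l-1}$. So it does not depend on $\la$, and its diagonal is zero. Consider the system
$$
w_{jk}(x)=\de_{jk}+\int_{x_{jk}}^xe^{(\mu_j-\mu_k)(\xi(x)-\xi(t))}(Qw)_{jk}(t)\,d\xi(t),
$$
where $x_{jk}=0$ for $j\le k$ and $x_{jk}=T$ for $j>k$. By \eqref{good} and the Cauchy--Schwarz inequality, the integrals with $j\ne k$ are $O(|\la|^{-\de}\|w\|_\infty)$. Those with $j=k$ involve only off-diagonal entries of $w$. Hence both the square of the integral operator and its value at $I$ are $O(|\la|^{-\de})$. The Neumann series gives a holomorphic solution $w=I+O(|\la|^{-\de})$. The matrix $Gwe^{\xi\mu}$ satisfies \eqref{sys}, so
\begin{equation}\label{Yw}
Y(x,\la)=Gw(x)e^{\xi(x)\mu}w(0)^{-1}G^{-1}.
\end{equation}
It remains to put $\Theta_0=Gw(0)G^{-1}$.
\end{proof}

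\begin{lem}\label{lem:weyl}
Fix a sector of $S$, number the roots as above, and put $D=\diag(\mu_1^{k-1})$. As $\la\to\infty$ in this sector,
$$
D^{-1}Y(T,\la)M(\la)De^{-b\mu}\to\Pi,
$$
where $\Pi$ does not depend on $\Gamma$ or $U$, $\det\Pi=1$, and $\Pi_{1n}\ne0$. If $n=2$, then $M_{21}/\mu_1\to1$.
\end{lem}

\begin{proof}
Write $G=DG_0$, where $G_0=[\epsilon_k^{j-1}]$ and $\epsilon_k=\mu_k/\mu_1$. Seek the $k$-th column of $D^{-1}MD$ in the form $G_0w(0)z$, with $z_j=a_j$ for $j\le k$ and $z_j=a_je^{(\mu_k-\mu_j)b}$ for $j>k$. By \eqref{Yw}, the boundary conditions become
$$
\sum_{j\le k}\epsilon_j^{i-1}a_j+o(\|a\|)=\de_{ik}\quad(i\le k),\qquad
\sum_{j\ge k}\epsilon_j^{i-1}a_j+o(\|a\|)=0\quad(i\le n-k).
$$
The limit system is block triangular with Vandermonde blocks. So $a$ is uniquely determined for large $\la$, and tends to a limit independent of $\Gamma$ and $U$. The $k$-th column of $\Pi$ is the limit of $G_0(0,\dots,0,a_k,\dots,a_n)^T$. We have $\det\Pi=1$ because $\det Y=\det M=1$ and $\sum\mu_k=0$. Since $\Pi_{jk}=0$ for $j+k\le n$, it follows that $\Pi_{1n}\ne0$. For $n=2$ and $k=1$, the first equation gives $a_1\to1$, which proves the last claim.
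\end{proof}

Now consider the more general systems $Y'=(\La+F)Y$, where $F$ is lower triangular with zero trace, its diagonal entries are in $L_2(\Gamma)$, and the others are in $L_1(\Gamma)$. Their Weyl matrices are defined in the same way, with the components of a vector solution in place of the quasi-derivatives.

\begin{lem}\label{lem:fact}
Any two such systems can be brought to the form \eqref{sys} by substitutions $Y\mapsto N^{-1}YN_0$. Here $N$ is absolutely continuous and lower unitriangular, and $N(0)=N_0$ is the same for both systems. Each Weyl matrix $M$ is replaced by $N_0^{-1}M$.
\end{lem}

\begin{proof}
We choose the columns of $N_0$ successively, so that the leading principal minors of $Y(x,0)N_0$ vanish on neither curve. Once $k-1$ columns are chosen, the $k$-th minor is a nonzero linear form in the last $n-k+1$ entries of the $k$-th column. It depends absolutely continuously on $x$. The union of the kernels of these forms has measure zero, since an absolutely continuous curve in $\mathbb C$ has zero area. Choose a vector outside this union and scale its $k$-th entry to $1$.

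Factor $Y(x,0)N_0=N(x)K(x)$ with $K$ upper triangular. The new coefficient matrix is $\La+U$, where $U$ is lower triangular and independent of $\la$. At $\la=0$ this matrix equals $K'K^{-1}$, so $U$ is diagonal. Its entries $F_{kk}+N_{k+1,k}-N_{k,k-1}$ (undefined terms are omitted) lie in $L_2$ and have zero sum. Finally, $N^{-1}$ preserves the conditions defining the Weyl solutions.
\end{proof}

\section{Uniqueness}

Let $(\tilde\Gamma,\tilde U)$ be a second pair with $\tilde\Gamma$ admissible. Objects related to it carry a tilde, and $\theta$ is chosen to serve both curves.

\begin{lem}\label{lem:triv}
If $P=Y(x,\la)\tilde Y(\tilde x,\la)^{-1}$ satisfies $\|P-I\|_\la\to0$ in a sector, then $P\equiv I$.
\end{lem}

\begin{proof}
We have $(P-I)_{jk}=o(|\la|^{(j-k)/n})$ in the sector. So $P$ is constant and lower unitriangular. At $\la=0$ it is upper triangular.
\end{proof}

\begin{thm}\label{thm:uniq}
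Suppose that $M=\tilde M$. Then $b=\tilde b$, and the matrix $\Theta_0$ of Lemma~\ref{lem:birk} also satisfies
\begin{equation}\label{birk2}
\tilde Y(x,\la)\Theta_0(\la)E(\tilde\xi(x))^{-1}\approx I,\qquad\la\in S,\quad x\in[0,T].
\end{equation}
Moreover, $Y=\tilde Y$ at every point of $\Gamma\cap\tilde\Gamma$, and $U=\tilde U$ a.e.\ on this set. In particular, on a given curve the Weyl matrix determines $U$.
\end{thm}

\begin{proof}
Put $P=Y(T)\tilde Y(\tilde T)^{-1}=(Y(T)M)(\tilde Y(\tilde T)M)^{-1}$. Both matrices in parentheses have zeros in the positions with $j+k\le n$. So $P$ is lower triangular. Since $\det P=1$, the entire function $P_{11}$ has no zeros, and normal growth makes it constant. By Lemma~\ref{lem:weyl},
$$
P_{11}=e^{\mu_n(b-\tilde b)}(1+o(1))
$$
in a sector. Hence $b=\tilde b$ and $T=\tilde T$. The same lemma now gives $D^{-1}PD\to I$, so $P=I$ by Lemma~\ref{lem:triv}.

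Put $X=\tilde\Theta_0^{-1}\Theta_0$. Since $Y=\tilde Y$ at both endpoints, \eqref{birk} for the two problems gives $X^0\approx I$ and $X^b\approx I$. By \eqref{good}, every point of $\tilde\Gamma$ lies between $0$ and $b$ for $\la\in S$. So \eqref{between} gives $X^{\tilde\xi(x)}\approx I$, and \eqref{birk2} follows.

At a common point of the curves, \eqref{birk} and \eqref{birk2} give $Y\tilde Y^{-1}\approx I$ on $S$. Thus $Y=\tilde Y$ there. Absolutely continuous functions which agree on a set have equal derivatives a.e.\ on it. Hence $U=\tilde U$ a.e.\ on $\Gamma\cap\tilde\Gamma$.
\end{proof}

\section{Main equation in a Banach space}

Throughout this section $M=\tilde M$. Put $h(x)=f(x)-\tilde f(x)$, so that $\xi(x)-\tilde\xi(x)=h(x)\nu$. The set $\{h\ne0\}$ is a union of disjoint open intervals. The two arcs over such an interval bound a Jordan domain, which we call a \emph{lens}. There may be infinitely many lenses, and they may have cusps.

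By symmetry, it is enough to consider the compact sets
$$
\mathcal E=\{x:h(x)\ge0\},\qquad
\mathcal K=\{\tilde\xi(x)+t\nu:\ x\in\mathcal E,\ 0\le t\le h(x)\}.
$$
Our aim is to continue the first row of $Y$ to $\mathcal K$. The next lemma supplies the asymptotics which are missing outside $S$.

\begin{lem}\label{lem:cross}
There is a matrix $\Theta_1(x,\la)$, continuous in $x\in\mathcal E$ and holomorphic for $\la\in S'$, $|\la|\ge R$, such that
\begin{equation}\label{th1}
Y\Theta_1E(\xi(x))^{-1}\approx I,\qquad
\tilde Y\Theta_1E(\tilde\xi(x))^{-1}\approx I,\qquad\la\in S'.
\end{equation}
\end{lem}

\begin{proof}
In a sector of $S'$, use \eqref{cross} to renumber the roots so that $\re(\mu_1\nu)>\dots>\re(\mu_n\nu)$. Put $P=G^{-1}Y(x,\la)\tilde Y(x,\la)^{-1}G$. The boundary rays of the sector lie in $S$. On them, \eqref{birk} and \eqref{birk2} give
$$
P=\bigl(I+O(|\la|^{-\de})\bigr)e^{h\nu\mu}\bigl(I+O(|\la|^{-\de})\bigr).
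$$
For index sets $\alpha,\beta$ of size $k$, let $P_{\alpha\beta}$ be the corresponding minor. Put $\mu_\alpha=\sum_{j\in\alpha}\mu_j$ and $[k]=\{1,\dots,k\}$. Since $h\ge0$, we have $|e^{h\nu(\mu_\alpha-\mu_{[k]})}|\le1$ in the sector. By the Cauchy--Binet formula,
\begin{equation}\label{minor}
e^{-h\nu\mu_{[k]}}P_{\alpha\beta}-\de_{\alpha\beta}\,e^{h\nu(\mu_\alpha-\mu_{[k]})}=O(|\la|^{-\de})
\end{equation}
on the boundary rays. The left-hand side has normal growth and is bounded on the arc $|\la|=R$, uniformly in $x$. Applying the Phragm\'en--Lindel\"of principle to its product with $\la^\de$, we obtain \eqref{minor} in the whole sector, uniformly in $x$.

After increasing $R$, the minors $P_{[k][k]}$ do not vanish. So $P=N_-\Delta N_+$, where $\Delta$ is diagonal and $N_-$, $N_+$ are lower and upper unitriangular. The off-diagonal entries of $N_\pm$ are ratios $P_{\alpha[k]}/P_{[k][k]}$ or $P_{[k]\alpha}/P_{[k][k]}$ with $\alpha\ne[k]$. Also $\Delta_{kk}=P_{[k][k]}/P_{[k-1][k-1]}$. By \eqref{minor}, the matrices $N_\pm$ and $\Delta e^{-h\nu\mu}$ are $I+O(|\la|^{-\de})$. Put
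$$
\Theta_1=\tilde Y^{-1}GN_+^{-1}e^{\tilde\xi\mu}G^{-1}.
$$
The two products in \eqref{th1} then equal $GN_-\Delta e^{-h\nu\mu}G^{-1}$ and $GN_+^{-1}G^{-1}$.
\end{proof}

For $x\in\mathcal E$, define the convex set
$$
K_x=\{\tilde\xi(x)+t\nu+w:\ 0\le t\le h(x),\ |w|\le c_0\min(t,h(x)-t)\}.
$$
By \eqref{cross}, we can fix $c_0>0$ so that all its points lie between $\tilde\xi(x)$ and $\xi(x)$ for every $\la\in S'$. If $h(x)>0$, its interior contains the open segment joining these two points.

On $S\cap S'$, put $J=\Theta_0^{-1}\Theta_1$. Relations \eqref{birk}, \eqref{birk2} and \eqref{th1} give $J^\eta\approx I$ for $\eta=\xi(x)$ and for $\eta=\tilde\xi(x)$. By \eqref{between},
\begin{equation}\label{J}
J^\eta\approx I,\qquad\la\in S\cap S',\quad\eta\in K_x .
\end{equation}
So, for large $R$, the principal logarithm $\log J$ is holomorphic, and $\|(\log J)^\eta\|_\la\le C|\la|^{-\de}$.

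We glue $\Theta_0$ and $\Theta_1$ together. Let $\chi$ be a smooth function of $\arg\la$, equal to $0$ near the closure of $S\setminus S'$ and to $1$ near the closure of $S'\setminus S$. For $|\la|\ge R$, set
$$
\Theta=\Theta_0\ \text{ on }S\setminus S',\qquad
\Theta=\Theta_0\exp(\chi\log J)\ \text{ on }S\cap S',\qquad
\Theta=\Theta_1\ \text{ on }S'\setminus S.
$$
Then $X=Y\Theta E(\xi(x))^{-1}\approx I$. For $|\la|\le2R$ we redefine $\Theta$ as $Y^{-1}\exp(\chi_1\log X)E(\xi(x))$. Here $\chi_1(|\la|)$ is a smooth cut-off, equal to $0$ on a neighbourhood of $[0,R]$ and to $1$ near $2R$.

The resulting matrix $\Theta(x,\la)$ is invertible and smooth in $\la\in\mathbb C$. It and $\bar\partial\Theta$ are continuous in $(x,\la)$, where $\bar\partial=\partial/\partial\bar\la$. Both $\Theta$ and $\Theta^{-1}$ have normal growth. Put
$$
B(x,\eta,\la)=(\Theta^{-1}\bar\partial\Theta)^\eta .
$$
For $|\la|\ge2R$, this equals $(\bar\partial\chi)(\log J)^\eta$ on $S\cap S'$, and zero elsewhere. Hence
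\begin{equation}\label{B}
\|B(x,\eta,\la)\|_\la\le C\lb^{-1-\de},\qquad x\in\mathcal E,\quad\eta\in K_x.
\end{equation}

Let $\mathcal B$ be the Banach space of continuous rows $\p(\la)$, $\la\in\mathbb C$, with the norm $\sup|\p(\la)|_\la$. With $dA$ the area measure, define
$$
(\mathcal T_{x,\eta}\p)(\la)=\frac1\pi\int_{\mathbb C}\frac{\p(\zeta)B(x,\eta,\zeta)}{\la-\zeta}\,dA(\zeta).
$$
Put $\e=(1,0,\dots,0)$. Our \emph{main equation} is
\begin{equation}\label{main}
(I-\mathcal T_{x,\eta})\p=\e .
\end{equation}

\begin{lem}\label{lem:T}
The operators $\mathcal T_{x,\eta}$, $x\in\mathcal E$, $\eta\in K_x$, are compact in $\mathcal B$, and
\begin{equation}\label{Test}
|(\mathcal T_{x,\eta}\p)(\la)|_\la\le C\lb^{-\de}\|\p\|_{\mathcal B}.
\end{equation}
They are norm continuous in $(x,\eta)$, and holomorphic in $\eta$ in the interior of $K_x$.
\end{lem}

\begin{proof}
For $0<s<1$ we have
$$
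\int_{\mathbb C}\langle\zeta\rangle^{-1-s}|\la-\zeta|^{-1}dA(\zeta)\le C\lb^{-s}.
$$
By \eqref{B}, this applies to the $k$-th component with $s=\de+(k-1)/n<1$, and gives \eqref{Test}. The Cauchy transforms of uniformly bounded functions with this decay are equicontinuous. So compactness follows from \eqref{Test} and the Arzel\`a--Ascoli theorem.

The function $B$ is jointly continuous and satisfies \eqref{B}. It is therefore continuous in $(x,\eta)$ with respect to the norm $\sup\lb^{1+\de/2}\|B\|_\la$. The same estimate with $\de/2$ in place of $\de$ gives norm continuity. Holomorphy follows because $B$ is entire in $\eta$ and satisfies \eqref{B}.
\end{proof}

The next lemma shows that the solutions of the main equation do not depend on the auxiliary parameter $x$.

\begin{lem}\label{lem:equiv}
Let $\eta\in K_x$ and $\varepsilon\in\{0,1\}$. The formula $\p=\y\Theta E(\eta)^{-1}$ is a bijection between the solutions $\p\in\mathcal B$ of $(I-\mathcal T_{x,\eta})\p=\varepsilon\e$ and the entire rows $\y(\la)$ of normal growth such that
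\begin{equation}\label{intr}
|\y\Theta_0E(\eta)^{-1}-\varepsilon\e|_\la=O(|\la|^{-\de}),\qquad\la\in S.
\end{equation}
\end{lem}

\begin{proof}
By the definition of $B$, a continuous row $\y$ is entire if and only if $\bar\partial\p=\p B$ in the sense of distributions. If $\p$ solves the integral equation, this relation holds. So $\y$ is entire and has normal growth, and \eqref{intr} follows from \eqref{Test} and \eqref{J}.

Conversely, let $\y$ satisfy \eqref{intr}. By \eqref{J}, the row $\mathbf g=\y\Theta_1E(\eta)^{-1}-\varepsilon\e$ satisfies $|\mathbf g|_\la=O(|\la|^{-\de})$ on $S\cap S'$. It is holomorphic and has normal growth in $S'$. The Phragm\'en--Lindel\"of principle, applied to $\la^{\de+(k-1)/n}g_k$, extends the estimate to $S'$. Thus $|\p-\varepsilon\e|_\la=O(|\la|^{-\de})$ in the whole plane, and $\p\in\mathcal B$. The row $\p-\varepsilon\e-\mathcal T_{x,\eta}\p$ is entire and tends to zero, so it vanishes.
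\end{proof}

\begin{lem}\label{lem:cont}
There are a finite set $Z\subset\mathcal K\setminus(\Gamma\cup\tilde\Gamma)$ and a row $\y(\eta,\la)$ with the following properties for every $\la$. It is continuous in $\eta\in\mathcal K\setminus Z$ and meromorphic in each lens contained in $\mathcal K$. It equals the first row of $Y$ on $\mathcal K\cap\Gamma$, and the first row of $\tilde Y$ on $\mathcal K\cap\tilde\Gamma$.
\end{lem}

\begin{proof}
For $\eta\in\mathcal K$, let $x(\eta)$ be the parameter of the segment containing $\eta$. Let $Z$ be the set of $\eta$ for which $I-\mathcal T_{x(\eta),\eta}$ is not invertible. It is compact by Lemma~\ref{lem:T}. For $\eta\notin Z$, let $\y(\eta,\cdot)$ correspond to the solution of \eqref{main} with $x=x(\eta)$. This row is continuous in $\eta$.

Let $\eta=\xi(x)$. Suppose that an entire row $\y$ of normal growth satisfies \eqref{intr} with $\varepsilon=0$. By \eqref{birk}, the entire row $\y Y(x,\cdot)^{-1}$ tends to zero in $S$, so $\y=0$. The Fredholm alternative gives $\eta\notin Z$. Again by \eqref{birk}, the row $\e Y(x,\cdot)$ satisfies \eqref{intr} with $\varepsilon=1$. So it equals $\y(\eta,\cdot)$. The points $\tilde\xi(x)$ are treated in the same way, using \eqref{birk2}.

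Now let $\eta_0$ lie in a lens, and fix $x=x(\eta_0)$. The operator $I-\mathcal T_{x,\eta}$ is invertible at $\eta=\xi(x)$, and hence at nearby interior points of $K_x$. We use the analytic Fredholm theorem \cite{St}: if a holomorphic family of the form identity minus compact, on a connected open set, is invertible at one point, then its inverse is meromorphic. Thus $(I-\mathcal T_{x,\eta})^{-1}$ is meromorphic in the interior of $K_x$, which contains $\eta_0$.

Condition \eqref{intr} does not involve $x$. So, by Lemma~\ref{lem:equiv}, near $\eta_0$ both $Z$ and $\y$ can be computed with this fixed $x$. Hence $\y$ is meromorphic and $Z$ is discrete. Being compact, $Z$ is finite.
\end{proof}

\section{Necessary and sufficient conditions}

For a lens $\Omega$, let $E^2(\Omega)$ be the Smirnov class. Let $E_*(\Omega)$ consist of the sums of a function from $E^2(\Omega)$ and a rational function with poles in $\Omega$. Let $A_*(\Omega)$ consist of the meromorphic functions in $\Omega$ which have finitely many poles and are continuous up to $\partial\Omega$. The properties we need are listed in Lemma~\ref{lem:app}.

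\begin{thm}\label{thm:main}
Let $\Gamma$ and $\tilde\Gamma$ be admissible curves. For the pairs $(\Gamma,U)$ and $(\tilde\Gamma,\tilde U)$ to have the same Weyl matrix, the following conditions are necessary and sufficient.

\smallskip
(i) The curves have the same endpoint, and $U=\tilde U$ a.e.\ on $\Gamma\cap\tilde\Gamma$.

\smallskip
(ii) In every lens $\Omega$ there is a diagonal matrix $U_\Omega$ with entries in $E_*(\Omega)$, whose boundary values are $U$ on one side and $\tilde U$ on the other.

\smallskip
(iii) For every $\la$, all solutions of $Y'=(\La(\la)+U_\Omega)Y$ are single-valued near each pole of $U_\Omega$.

\smallskip
In this case, the total number of poles in all the lenses is finite. Moreover, in each lens $Y$ and $\tilde Y$ are the boundary values of one solution with entries in $A_*(\Omega)$.
\end{thm}

\begin{proof}
\emph{Necessity.} Condition (i) is contained in Theorem~\ref{thm:uniq}. Fix a lens $\Omega$. On $\partial\Omega$, let $W$ equal $Y$ on one side and $\tilde Y$ on the other. Define $u_k$ on $\partial\Omega$ in the same way. By Theorem~\ref{thm:uniq}, $W$ is continuous at the two tips, and hence absolutely continuous on $\partial\Omega$. Its rows satisfy
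\begin{equation}\label{rows}
W_k'=u_kW_k+W_{k+1},\qquad k=1,\dots,n,\qquad W_{n+1}:=\la W_1.
\end{equation}
In particular, $W_k'\in L_2(\partial\Omega)$.

By Lemma~\ref{lem:cont}, $W_1$ extends to a row with entries in $A_*(\Omega)$, for every $\la$. Suppose that $W_k$ has such an extension. Since $W$ is upper triangular at $\la=0$, the function $g_k=W_{kk}(\cdot,0)$ has no zeros on $\partial\Omega$ and satisfies $g_k'=u_kg_k$ there. So $1/g_k\in A_*(\Omega)$. By Lemma~\ref{lem:app}(a),(c), the function $g_k'/g_k$ belongs to $E_*(\Omega)$ and has the boundary values $u_k$. We take it as the $k$-th entry of $U_\Omega$.

The row $W_k'-(g_k'/g_k)W_k$ has entries in $E_*(\Omega)$. By \eqref{rows}, its boundary values are the continuous row $W_{k+1}$. By Lemma~\ref{lem:app}(b), it extends $W_{k+1}$ with entries in $A_*(\Omega)$. This completes the induction.

Functions from $E_*(\Omega)$ are determined by their boundary values. So the last row obtained equals $\la W_1$, and $\det W=1$ in $\Omega$. Thus $W$ is a meromorphic fundamental matrix of the system with the coefficient $U_\Omega$. This proves (ii) and (iii).

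All but finitely many lenses contain no point of the exceptional sets of Lemma~\ref{lem:cont} and satisfy $\int_{\partial\Omega}|u_k|\,|d\xi|<2\pi$ for every $k$. In such a lens $W_1$ is holomorphic. If $W_k$ is holomorphic, the argument principle shows that $g_k$ has no zeros, so $g_k'/g_k$ and $W_{k+1}$ are holomorphic too. Hence the total number of poles is finite.

\emph{Sufficiency.} Let $\psi$ map the unit disc conformally onto a lens $\Omega$. For $s$ close to $1$, the curve $\psi(se^{it})$ encloses all the poles. By (iii), the monodromy along it is $I$. By Lemma~\ref{lem:app}(d), the coefficient matrices of the system on these curves, written in the variable $t$, converge in $L_1(0,2\pi)$ as $s\to1$. So the monodromy along $\partial\Omega$ is $I$. In other words, the transfer matrices along the two sides of $\Omega$ coincide.

Write both systems in the variable $x$. By (i), their coefficients agree a.e.\ outside the intervals corresponding to the lenses. Replace the first coefficient by the second on these intervals, one at a time. No step changes the transfer matrix from $0$ to $T$, and the modified coefficients converge to the second one in $L_1(0,T)$. Hence $Y(T,\la)=\tilde Y(T,\la)$, and so $M=\tilde M$.
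\end{proof}

If $U$ is analytic near some point of $\Gamma$, the curve can be moved, and Inverse Problem~\ref{ip} has infinitely many solutions. This situation is exceptional.

\begin{cor}\label{cor:gen}
Let $\Gamma$ be admissible. For all $U$ outside a set of the first Baire category in the space of trace-free diagonal $L_2$-matrices, no other pair $(\tilde\Gamma,\tilde U)$ with $\tilde\Gamma$ admissible has the Weyl matrix of $(\Gamma,U)$.
\end{cor}

\begin{proof}
If another pair exists, then $\tilde\Gamma\ne\Gamma$ by Theorem~\ref{thm:uniq}, so there is a lens. In it, $\exp\int_0^\xi u_1\,d\xi$ extends to a function from $A_*$. Therefore $\int_0^\xi u_1\,d\xi$ extends holomorphically, and continuously up to the boundary, to one of the countably many domains
$$
\{\xi(x)\pm t\nu:\ x_1<x<x_2,\ 0<t<t_0\},\qquad x_1,x_2,t_0\in\mathbb Q .
$$
For each such domain, the pairs consisting of $U$ and the extension form a Banach space. Its projection to the first component is not surjective. Indeed, it misses every $U$ for which $u_1$ vanishes a.e.\ on one half of the arc but not on the other. By the open mapping theorem, the image is of the first category.
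\end{proof}

We turn to the Sturm--Liouville equation \eqref{sl}. As in \cite{B1}, it is understood by means of the quasi-derivative $w^{[1]}=w'-\sigma w$. Its Weyl function is $m(\la)=w^{[1]}(0)/w(0)$, where $w$ is a nontrivial solution with $w(b)=0$.

We use the criterion of Duistermaat and Gr\"unbaum \cite[Proposition~3.3]{DG}. Let $q$ have at most a double pole at $\xi_0$. All solutions of $-w''+qw=\la w$ are single-valued near $\xi_0$ for all $\la$ if and only if $q=\sigma'$, where, for some integer $l\ge0$,
\begin{equation}\label{DG}
\sigma(\xi)=-\frac{l(l+1)}{\xi-\xi_0}+\sum_{k\ge0}s_k(\xi-\xi_0)^k,\qquad s_2=s_4=\dots=s_{2l}=0 .
\end{equation}

\begin{thm}\label{thm:sl}
Let $\Gamma$ and $\tilde\Gamma$ be Lipschitz graphs over the real axis starting at $0$, and let $\sigma\in L_2(\Gamma)$, $\tilde\sigma\in L_2(\tilde\Gamma)$. Then $m=\tilde m$ if and only if the following conditions hold.

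\smallskip
(i) The curves have the same endpoint, and $\sigma=\tilde\sigma$ a.e.\ on $\Gamma\cap\tilde\Gamma$.

\smallskip
(ii) In every lens $\Omega$, the functions $\sigma$ and $\tilde\sigma$ are the boundary values of one function from $E_*(\Omega)$, all of whose poles have the form \eqref{DG}.

\smallskip
In this case, the total number of poles is finite.
\end{thm}

\begin{proof}
Equation \eqref{sl} is the system with the coefficient matrix $\La(-\la)+F$, where
$F=\left(\begin{smallmatrix}\sigma&0\\-\sigma^2&-\sigma\end{smallmatrix}\right)$.
Sufficiency is proved exactly as in Theorem~\ref{thm:main}, using the criterion \eqref{DG} and Lemma~\ref{lem:app}(d) for $\sigma$ and $\sigma^2$.

Let $m=\tilde m$. Apply Lemma~\ref{lem:fact}, and put $v=N_{21}$. Then $U=\diag(u,-u)$, where
$$
\sigma=u-v,\qquad v'=-u^2,\qquad v(0)=\tilde v(0).
$$
By Theorem~\ref{thm:main}, the endpoints agree, $u=\tilde u$ a.e.\ on $\Gamma\cap\tilde\Gamma$, and $u$, $\tilde u$ extend to a function $u_\Omega\in E_*(\Omega)$ in each lens. Its poles are simple, since it is a logarithmic derivative. The potential $u_\Omega'+u_\Omega^2$ satisfies the criterion above, so $u_\Omega^2$ has no residues.

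By Lemma~\ref{lem:app}(d), $-u_\Omega^2$ has a primitive $v_\Omega\in A_*(\Omega)$, and $v$, $\tilde v$ have equal increments along the two sides of $\Omega$. Summing over the lenses, we get $v=\tilde v$ on $\Gamma\cap\tilde\Gamma$. This proves (i). Normalize $v_\Omega$ to agree with $v$ at the left tip. Then $u_\Omega-v_\Omega$ is the function required in (ii).
\end{proof}

The Weyl function of \eqref{gen} is $(ay')(0)/y(0)$, where $y(1)=0$. Under \eqref{liou}, it equals $k(0)^2m(\la)$. By Lemma~\ref{lem:weyl}, $m(\la)/\sqrt{-\la}\to-1$ as $\la\to-\infty$, so it determines $k(0)^2$. We arrive at the following answer to the question of the Introduction.

\begin{cor}\label{cor:three}
Consider two equations \eqref{gen} with complex-valued $a,r\in W_2^1$ and $q\in L_1$, such that $ar\ne0$ and $r/a\notin(-\infty,0]$. They have the same Weyl function if and only if they have the same value $k(0)^2$ and their normal forms \eqref{liou} satisfy conditions (i), (ii) of Theorem~\ref{thm:sl}.
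\end{cor}

The bound $\theta<\pi/2$ in Theorem~\ref{thm:sl} cannot be relaxed to $\theta=\pi/2$. A curve could then run up a vertical segment and back, and any potential which is the same on both passes would be invisible. Nor can graphs be replaced by arbitrary simple arcs.

\begin{ex}
For $\gamma\in\mathbb C$, consider the equation $-y''+\gamma(1-3t)y=\la ty$ on the closed contour
$$
t=\varrho(\phi)^{2/3}e^{2i\phi/3},\qquad
\varrho(\phi)=1-\tfrac12\sin\tfrac{2\phi}3,\qquad 0\le\phi\le3\pi .
$$
Its solutions are entire in $t$, so its monodromy is $I$. Substitution \eqref{liou}, with continuous branches, gives an equation \eqref{sl} on the curve $\xi=\frac23(\varrho(\phi)e^{i\phi}-1)$. This arc is simple, because $\varrho(\phi+2\pi)>\varrho(\phi)$ for $0\le\phi\le\pi$.

The potentials are $\sigma_\gamma=\sigma_0+2\gamma(t^{1/2}-t^{3/2})$. The last term vanishes at both ends, so the passage from $(y,y')$ to $(w,w^{[1]})$ at the ends does not involve $\gamma$. Thus the transfer matrix is independent of $\gamma$. Prolong the arc by a short segment with $\sigma=0$, so that $m$ is a non-constant meromorphic function. We obtain a family of different potentials on one simple arc, all with the same Weyl function.
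\end{ex}

\section{Appendix}

Let $\Omega$ be a lens, and let $\psi$ map the unit disc conformally onto $\Omega$, sending $-1$ and $1$ to the left and right tips. Since $\partial\Omega$ is rectifiable, $\psi'\in H^1$. Recall that $g\in E^2(\Omega)$ means $(g\circ\psi)\sqrt{\psi'}\in H^2$. We use two classical theorems (see \cite[Chapters~2, 3 and 10]{Du}).
\begin{itemize}
\item \emph{Privalov.} A holomorphic function in the disc is continuous in the closed disc and absolutely continuous on the circle if and only if its derivative belongs to $H^1$. In this case, differentiation commutes with passing to boundary values.
\item \emph{Smirnov.} The quotient of a Hardy-class function by an outer function belongs to $H^p$ if its boundary values belong to $L_p$.
\end{itemize}

\begin{lem}\label{lem:app}
(a) $A_*(\Omega)\subset E_*(\Omega)$ and $A_*(\Omega)E_*(\Omega)\subset E_*(\Omega)$. Functions from $E_*(\Omega)$ are determined by their boundary values.

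\smallskip
(b) If $g\in E_*(\Omega)$ has continuous boundary values, then $g\in A_*(\Omega)$.

\smallskip
(c) Let $g\in A_*(\Omega)$ be absolutely continuous on $\partial\Omega$, with derivative in $L_2(\partial\Omega)$. Then $g'\in E_*(\Omega)$, and this derivative gives its boundary values.

\smallskip
(d) If $g\in E_*(\Omega)$, the restrictions of $(g\circ\psi)\psi'$ and $(g\circ\psi)^2\psi'$ to the circles $|\zeta|=s$ converge in $L_1$ as $s\to1$. If $g^2$ has no residues, it has a primitive in $A_*(\Omega)$, whose boundary function is absolutely continuous with derivative $g^2$.
\end{lem}

\begin{proof}
For $\zeta=e^{it}$ we have
$$
(1-\zeta^2)\psi'(\zeta)=-2\sin t\,\frac{d}{dt}\psi(e^{it}).
$$
The function $\re\xi$ is monotone on each side of the lens. So $(1-\zeta^2)\psi'\in H^1$ has nonnegative real part on the circle, and hence in the disc. Therefore $\psi'$ is outer.

Subtracting principal parts, or multiplying by a polynomial with zeros in $\Omega$, reduces all the claims to holomorphic functions. Claim (a) follows from the corresponding properties of $H^2$. In (b), Smirnov's theorem gives $g\circ\psi\in H^\infty$, so this function is the Poisson integral of its continuous boundary values. In (c), Privalov's theorem gives $(g\circ\psi)'\in H^1$. Then $(g'\circ\psi)\sqrt{\psi'}=(g\circ\psi)'/\sqrt{\psi'}$ belongs to $H^2$ by Smirnov's theorem. In (d), both functions are products of two $H^2$-functions, so they belong to $H^1$. This gives the convergence, and Privalov's theorem gives the primitive.
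\end{proof}

\end{document}
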